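\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Closures of carpets of additive subgroups in Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closure of an elementary carpet is a carpet, for every root system and every commutative ring. This answers Problem 19.61 of the Kourovka Notebook. As an application we compute the closure explicitly, and obtain a necessary and sufficient condition for closedness, for carpets of vector spaces over an infinite field in algebraic algebras and, in characteristic different from $2$ and $3$, for irreducible such carpets of rank at least two in fields of transcendence degree one.
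\end{abstract}

\maketitle

\section{Introduction}

When a subgroup of a Chevalley group is given by generating root elements, a basic question is which other root elements it contains. Let $\Phi$ be a root system and $K$ a commutative ring. An elementary carpet is a family $A=(A_\alpha)_{\alpha\in\Phi}$ of additive subgroups of $K$ that is compatible with the Chevalley commutator formula; see V.~M.~Levchuk \cite{Lev}. It defines the group $E(A)$ generated by the elements $x_\alpha(t)$ with $t\in A_\alpha$. The closure of $A$ is the family
$$\ol A_\alpha=\{t\in K: x_\alpha(t)\in E(A)\},\qquad \alpha\in\Phi,$$
and $A$ is called closed if $\ol A=A$. Non-closed carpets exist in every type, even with all $A_\alpha$ non-zero \cite{KLN}. In \cite[Problem 19.61]{KN}, Ya.~N.~Nuzhin asked whether the closure of a carpet is always a carpet. Our main result, Theorem \ref{main}, is that it is, with no restriction on $\Phi$ or $K$.

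The answer was known for the simply laced types, where the commutator of two non-opposite root elements is again a root element. As far as we know, it was open for $\tt B_n$, $\tt C_n$, $\tt F_4$ and $\tt G_2$. In these types a commutator can be a product of several root elements, and a subgroup may contain the product without containing its factors; see Example \ref{B2}. So we do not try to separate the factors inside $E(A)$. We enlarge $A$ to the smallest family $\wh A$ such that
\begin{equation}\label{jordan}
t\in \wh A_\alpha,\ s\in \wh A_{-\alpha}\quad\Longrightarrow\quad t^2s\in \wh A_\alpha ,
\end{equation}
and we show that all coefficients in the commutator formula for $\wh A$ already lie in $A$. Hence every family between $A$ and $\wh A$ is a carpet, and $\ol A$ is one of these families.

Condition \eqref{jordan} is due to Nuzhin. He showed that it governs the invariance of the Lie ring attached to a carpet \cite{Nuz12}, and he asked whether it implies closedness \cite[Problem 19.63]{KN}. This question has been answered affirmatively; see \cite{Nuz23} and the comments in \cite{KN}. We need that result, and we include a short proof, valid in all types, which is based on his Lie ring. The same argument shows that derived carpets are closed \cite[Problem 19.62]{KN}. We claim no novelty for these two statements.

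Our second aim concerns the older problem of Levchuk \cite[Problem 7.28]{KN}, which asks for necessary and sufficient conditions for a carpet to be closed. We do not solve it for arbitrary carpets, but we solve it in two situations where the $A_\alpha$ are vector spaces over an infinite field $k$. In the first, all products $ts$ with $t\in A_\alpha$ and $s\in A_{-\alpha}$ are algebraic over $k$ (Theorem \ref{algebraic}). In the second, $\operatorname{char}k\ne 2,3$, the ring $K$ is a field of transcendence degree one over $k$, the root system is irreducible of rank at least two, and all $A_\alpha$ are non-zero (Theorem \ref{curves}). In both we prove that $\ol A=\wh A$, so that \eqref{jordan} is necessary as well as sufficient. This fails in transcendence degree two. The closest earlier work deals with algebraic field extensions; see \cite{Bash} for rank one, and \cite{NS} and its references for higher rank. In Theorem \ref{algebraic} the ring may have zero divisors and nilpotents, and the characteristic is arbitrary.

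\vskip 2mm
Section \ref{prelim} fixes the notation and simplifies the carpet conditions. Section \ref{hull} studies the family $\wh A$, and the main theorem is proved in Section \ref{closure}. The two cases of Levchuk's problem are treated in Sections \ref{algcase} and \ref{curvecase}. In Section \ref{scalars} we show that, over any ring, \eqref{jordan} characterizes the carpets that stay closed under every extension of scalars.

\section{Preliminaries}\label{prelim}

\subsection{}
All rings are commutative with identity. Let $\Phi$ be a finite reduced crystallographic root system, and let $P^\vee=\mathrm{Hom}(\bz\Phi,\bz)$ be its coweight lattice. Fix Chevalley root vectors $e_\alpha$ in the complex semisimple Lie algebra of type $\Phi$, and put $h_\alpha=[e_\alpha,e_{-\alpha}]\in P^\vee$. For a ring $K$ set
$$\lie g_K=K\otimes_\bz\Big(P^\vee\oplus\bigoplus_{\alpha\in\Phi}\bz e_\alpha\Big).$$
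Every root belongs to a base of $\Phi$. So for every $\alpha\in\Phi$ there is $h\in P^\vee$ with $\alpha(h)=1$.

Let $\beta\neq\pm\alpha$ be roots and let $p$ be the largest integer with $\beta-p\alpha\in\Phi$. For $i\ge1$ with $\beta+i\alpha\in\Phi$ we write
$$m_i(\alpha,\beta)=\binom{p+i}{i}.$$

\subsection{}\label{action}
Let $G(K)$ be a Chevalley group of type $\Phi$ over $K$, of any isogeny type, with root elements $x_\alpha(t)$. It acts on $\lie g_K$ through the adjoint group. The element $x_\alpha(t)$ fixes $e_\alpha$, and
\begin{align}
x_\alpha(t)\,h&=h-\alpha(h)\,t\,e_\alpha &&(h\in P^\vee),\label{act1}\\
x_\alpha(t)\,e_{-\alpha}&=e_{-\alpha}+t\,h_\alpha-t^2e_\alpha,\label{act2}\\
x_\alpha(t)\,e_\beta&=e_\beta+\sum_{i\ge1,\ \beta+i\alpha\in\Phi}\pm\, m_i(\alpha,\beta)\,t^i\,e_{\beta+i\alpha}&&(\beta\ne\pm\alpha).\label{act3}
\end{align}
We write $x(t)$ and $y(t)$ for the upper and lower unitriangular matrices in $\SL_2(K)$ with off-diagonal entry $t$. For each root $\alpha$ there is a homomorphism $\varphi_\alpha:\SL_2(K)\to G(K)$ with $\varphi_\alpha(x(t))=x_\alpha(t)$ and $\varphi_\alpha(y(t))=x_{-\alpha}(t)$.

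For $\beta\ne\pm\alpha$ the commutator formula \cite[Theorem 5.2.2]{Carter} reads
\begin{equation}\label{comm}
x_\beta(u)^{-1}x_\alpha(t)^{-1}x_\beta(u)x_\alpha(t)=\prod_{i,j\ge1,\ i\alpha+j\beta\in\Phi}x_{i\alpha+j\beta}\big(C_{ij,\alpha\beta}(-t)^iu^j\big).
\end{equation}
Here $C_{i1,\alpha\beta}=\pm m_i(\alpha,\beta)$ and $C_{1j,\alpha\beta}=\pm m_j(\beta,\alpha)$. A factor with $i,j\ge2$ occurs only if $\{\alpha,\beta\}$ is a base of a subsystem of type $\tt G_2$, and then $\{i,j\}=\{2,3\}$.

\subsection{}
By a \emph{family} we mean a collection $A=(A_\alpha)_{\alpha\in\Phi}$ of additive subgroups of $K$. Inclusions of families are understood root by root. The group $E(A)$ and the closure $\ol A$ are defined as in the introduction. Clearly $\ol A$ is a family containing $A$, and $E(\ol A)=E(A)$.

\begin{defn}
A family $A$ is called
\begin{enumerate}
\item a \emph{carpet}, if $C_{ij,\alpha\beta}\,t^iu^j\in A_{i\alpha+j\beta}$ for all $t\in A_\alpha$, $u\in A_\beta$ and all factors of \eqref{comm};
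\item \emph{closed}, if $\ol A=A$;
\item a \emph{Jordan family}, if $t^2s\in A_\alpha$ for all $\alpha\in\Phi$, $t\in A_\alpha$ and $s\in A_{-\alpha}$.
\end{enumerate}
The \emph{derived carpet} of a carpet is the family generated by the elements in (1). The \emph{Jordan hull} $\wh A$ of a family $A$ is the intersection of all Jordan families containing it.
\end{defn}

For any family $A$, let $A'_\gamma$ be the additive subgroup generated by the elements
$$m_i(\alpha,\beta)\,t^iu,\qquad \beta\ne\pm\alpha,\quad i\ge1,\quad \beta+i\alpha=\gamma,\quad t\in A_\alpha,\quad u\in A_\beta .$$

\begin{lem}\label{simple}
A family $A$ is a carpet if and only if $A'\subseteq A$. In that case $A'$ is its derived carpet.
\end{lem}
\begin{proof}
Up to sign, the generators of $A'$ are the coefficients in \eqref{comm} with $i=1$ or $j=1$. So a carpet satisfies $A'\subseteq A$. Conversely, assume that $A'\subseteq A$, and let $\{\alpha,\beta\}$ be a base of a subsystem of type $\tt G_2$ with $\alpha$ short. For $t\in A_\alpha$ and $u\in A_\beta$ we have $t^3u\in A_{3\alpha+\beta}$. Since $m_1(\beta,3\alpha+\beta)=1$, we get $t^3u^2\in A'_{3\alpha+2\beta}$. Thus the remaining coefficients lie in $A'$ as well.
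\end{proof}

\begin{example}\label{B2}
The root elements of an arbitrary subgroup need not form a carpet. Let $K=\mathbb F_2$ and let $\{\alpha,\beta\}$ be a base of $\tt B_2$ with $\alpha$ short. The elements $x_\alpha(1)$ and $x_\beta(1)$ generate a dihedral group of order $8$ whose centre is generated by $x_{\alpha+\beta}(1)x_{2\alpha+\beta}(1)$. This group contains neither $x_{\alpha+\beta}(1)$ nor $x_{2\alpha+\beta}(1)$.
\end{example}

\section{The Jordan hull of a carpet}\label{hull}

In this section $A$ is a carpet. Our goal is to prove that $(\wh A)'=A'$. We fix a root $\alpha$ and elements $t\in A_\alpha$, $s\in A_{-\alpha}$, and we study the effect of adjoining $t^2s$ to $A_\alpha$.

\subsection{}
Let $\beta_0,\beta_1,\dots,\beta_n$ be the $\alpha$-string through a root different from $\pm\alpha$, where $\beta_i=\beta_0+i\alpha$. Then $n\le3$, and $m_{j-i}(\alpha,\beta_i)=\binom ji$ for $i<j$.

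\begin{lem}\label{additive}
Let $N_i\subseteq M_i$, $0\le i\le n$, be additive subgroups of a ring. The elements $v$ of the ring such that $\binom ji v^{j-i}M_i\subseteq N_j$ for all $i<j$ form an additive subgroup.
\end{lem}
\begin{proof}
The set contains $0$ and is stable under change of sign. It is stable under addition because
$$\binom ji(v+v')^{j-i}=\sum_{l=i}^j\binom jl v'^{\,j-l}\cdot\binom li v^{l-i}. \qedhere$$
\end{proof}

\begin{lem}\label{actor}
For every $v\in A_\alpha+\bz t^2s$ and all $i<j$ we have $\binom ji v^{j-i}A_{\beta_i}\subseteq A'_{\beta_j}$.
\end{lem}
\begin{proof}
The assertion holds for $v\in A_\alpha$. By Lemma \ref{additive} it is enough to take $v=t^2s$. The definition of $A'$ gives
$$\binom ji t^{j-i}A_{\beta_i}\subseteq A'_{\beta_j}\quad(i<j),\qquad\qquad \binom{n-j}{n-i}s^{i-j}A_{\beta_i}\subseteq A'_{\beta_j}\quad(i>j).$$
Call the binomial coefficient in these inclusions the weight of the step $i\to j$. Define the weight of a path to be the product of the weights of its steps. Since $A'\subseteq A$, the inclusions can be composed. Hence, if a path from $i$ to $j>i$ has weight $w$, total ascent $2(j-i)$ and total descent $j-i$, then
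$$w\,(t^2s)^{j-i}A_{\beta_i}\subseteq A'_{\beta_j}.$$
Table \ref{paths} lists such paths for all $n,i,j$. In each row the greatest common divisor of the weights divides $\binom ji$, and the lemma follows.
\end{proof}

\begin{table}[ht]
\caption{Paths along a root string}\label{paths}
\centering
\begin{tabular}{|c|c|c|l|c|}
\hline
$n$ & $(i,j)$ & $\binom ji$ & Paths & Weights\\
\hline
$1$ & $(0,1)$ & $1$ & $0\to1\to0\to1$ & $1$\\
\hline
$2$ & $(0,1)$ & $1$ & $0\to2\to1$ & $1$\\
$2$ & $(1,2)$ & $2$ & $1\to0\to2$ & $2$\\
$2$ & $(0,2)$ & $1$ & $0\to2\to0\to2$ & $1$\\
\hline
$3$ & $(0,1)$ & $1$ & $0\to2\to1$, \quad $0\to1\to0\to1$ & $2,\ 3$\\
$3$ & $(1,2)$ & $2$ & $1\to0\to2$, \quad $1\to2\to1\to2$ & $3,\ 8$\\
$3$ & $(2,3)$ & $3$ & $2\to1\to3$, \quad $2\to3\to2\to3$ & $6,\ 9$\\
$3$ & $(0,2)$ & $1$ & $0\to3\to1\to2$, \quad $0\to2\to0\to2$ & $2,\ 3$\\
$3$ & $(1,3)$ & $3$ & $1\to2\to0\to3$, \quad $1\to3\to1\to3$ & $6,\ 9$\\
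$3$ & $(0,3)$ & $1$ & $0\to3\to0\to3$ & $1$\\
\hline
\end{tabular}
\end{table}

\subsection{}
Next we treat the products in which the new element occurs as the linear factor.

\begin{lem}\label{argument}
Let $\beta\ne\pm\alpha$, $u\in A_\beta$ and $v\in A_\alpha+\bz t^2s$. If $i\ge1$ and $\alpha+i\beta\in\Phi$, then $m_i(\beta,\alpha)\,u^iv\in A'_{\alpha+i\beta}$.
\end{lem}
\begin{proof}
By additivity we may take $v=t^2s$. Let $\Pi$ be the set of roots $a\alpha+b\beta$ with $a,b\in\mathbb R$ and $b>0$, and put
$$V=\bigoplus_{\delta\in\Pi}A'_\delta\, e_\delta\subseteq\lie g_K .$$
Let $U$ be the group generated by the $x_\delta(A_\delta)$ with $\delta\in\Pi$. No two roots in $\Pi$ are opposite, and $\pm\alpha\notin\Pi$. So \eqref{act3} shows that $V$ is stable under $U$ and under $x_\alpha(t)$. It also shows that each generator of $U$ maps $se_{-\alpha}$ into $se_{-\alpha}+V$. Hence so does every element of $U$.

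By \eqref{comm} we have $x_\beta(u)x_\alpha(t)=x_\alpha(t)g$ with $g\in U$. Apply both sides to $se_{-\alpha}$ and use \eqref{act2}. This gives
$$\big(x_\beta(u)-1\big)\big(se_{-\alpha}+ts\,h_\alpha-t^2s\,e_\alpha\big)\in V.$$
The three summands contribute to the root spaces of weights $-\alpha+l\beta$, $\beta$ and $\alpha+l\beta$ respectively, where $l\ge1$. So the coefficient of $e_{\alpha+i\beta}$ is $\pm m_i(\beta,\alpha)u^it^2s$, and it belongs to $A'_{\alpha+i\beta}$.
\end{proof}

\subsection{}
The two lemmas combine as follows.

\begin{prop}\label{samederived}
Let $A$ be a carpet. Every family $C$ with $A\subseteq C\subseteq\wh A$ satisfies $C'=A'$ and is a carpet.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of families $C$ with $A\subseteq C\subseteq\wh A$ and $C'=A'$. Its members are carpets by Lemma \ref{simple}, since $C'=A'\subseteq A\subseteq C$. The set $\mathcal C$ contains $A$ and is stable under unions of chains, so it has a maximal element $C$.

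Let $t\in C_\alpha$ and $s\in C_{-\alpha}$, and let $D$ be obtained from $C$ by replacing $C_\alpha$ with $C_\alpha+\bz t^2s$. Then $D\subseteq\wh A$. Lemmas \ref{actor} and \ref{argument}, applied to the carpet $C$, show that $D'=C'$. Hence $D\in\mathcal C$, and $D=C$ by maximality. Thus $C$ is a Jordan family, so $C=\wh A$ and $(\wh A)'=A'$.

For any family $C$ between $A$ and $\wh A$ we now have $A'\subseteq C'\subseteq(\wh A)'=A'$. So $C\in\mathcal C$.
\end{proof}

\section{The closure of a carpet}\label{closure}

\subsection{}
Let $J$ be a carpet which is also a Jordan family. Let $H\subseteq K\otimes P^\vee$ be the additive subgroup generated by $1\otimes P^\vee$ and the elements $uv\,h_\varepsilon$ with $\varepsilon\in\Phi$, $u\in J_\varepsilon$ and $v\in J_{-\varepsilon}$. Put
$$L(J)=H\oplus\bigoplus_{\delta\in\Phi}J_\delta\,e_\delta .$$
This is the Lie ring of \cite{Nuz12} with the coweights adjoined.

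\begin{lem}\label{liering}
Let $J$ be as above.
\begin{enumerate}
\item For $\delta,\varepsilon\in\Phi$, $t\in J_\delta$, $u\in J_\varepsilon$ and $v\in J_{-\varepsilon}$ we have $\delta(h_\varepsilon)\,tuv\in J_\delta$.
\item The group $E(J)$ preserves $L(J)$.
\item The carpet $J$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), suppose first that $\varepsilon=\pm\delta$. By symmetry we may assume that $\varepsilon=\delta$. Then
$$2tuv=(t+u)^2v-t^2v-u^2v\in J_\delta.$$
If $\varepsilon\ne\pm\delta$, the Jacobi identity gives
$$\delta(h_\varepsilon)\,tuv\,e_\delta=[ue_\varepsilon,[ve_{-\varepsilon},te_\delta]]-[ve_{-\varepsilon},[ue_\varepsilon,te_\delta]].$$
Each term lies in $J_\delta e_\delta$, by two applications of the carpet condition.

For (2), let $t\in J_\delta$. By \eqref{act1} and (1), the element $x_\delta(t)$ maps $H$ into $L(J)$. It maps $J_{-\delta}e_{-\delta}$ into $L(J)$ by \eqref{act2} and the Jordan condition. It maps the other summands into $L(J)$ by \eqref{act3} and the carpet condition.

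For (3), let $x_\alpha(t)\in E(J)$ and choose $h\in P^\vee$ with $\alpha(h)=1$. By (2) we have $h-te_\alpha=x_\alpha(t)h\in L(J)$. Hence $t\in J_\alpha$.
\end{proof}

\subsection{}
We can now answer Nuzhin's question.

\begin{thm}\label{main}
Let $A$ be a carpet of any type over any commutative ring. Then
$$A\subseteq\ol A\subseteq\wh A,$$
and $\ol A$ is a carpet with the same derived carpet as $A$. It is the smallest closed carpet containing $A$.
\end{thm}
\begin{proof}
By Proposition \ref{samederived}, the Jordan family $\wh A$ is a carpet. It is closed by Lemma \ref{liering}. Since $E(A)\subseteq E(\wh A)$, we get $\ol A\subseteq\wh A$. A second application of Proposition \ref{samederived} shows that $\ol A$ is a carpet and that $(\ol A)'=A'$. It is closed because $E(\ol A)=E(A)$, and any closed family containing $A$ contains $\ol A$.
\end{proof}

\subsection{}
The derived carpet can also be read off from the group. For $\gamma\in\Phi$ let $E_\gamma(A)$ be the group generated by the $x_\delta(A_\delta)$ with $\delta\ne\pm\gamma$.

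\begin{cor}
Let $A$ be a carpet. Then $x_\gamma(t)\in E_\gamma(A)$ if and only if $t\in A'_\gamma$. In particular $A'$ is closed.
\end{cor}
\begin{proof}
Up to sign, a generator of $A'_\gamma$ is the coefficient of one factor of \eqref{comm}. All other root elements in that formula belong to $E_\gamma(A)$. Hence $x_\gamma(A'_\gamma)\subseteq E_\gamma(A)$.

Conversely, we claim that for $g\in E_\gamma(A)$ and $w\in L(\wh A)$ the coefficient of $e_\gamma$ in $gw-w$ lies in $A'_\gamma$. For a generator $g=x_\delta(c)$, only \eqref{act3} contributes to this coefficient, so it lies in $(\wh A)'_\gamma=A'_\gamma$. The claim passes to products by Lemma \ref{liering}(2) and the identity $gg'w-w=(g-1)g'w+(g'-1)w$. Now take $g=x_\gamma(t)$ and $w=h\in P^\vee$ with $\gamma(h)=1$. This gives $t\in A'_\gamma$.

Finally, the first paragraph applied to $\pm\gamma$ shows that $E(A')\subseteq E_\gamma(A)$ for every $\gamma$. So $A'$ is closed.
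\end{proof}

\section{The algebraic case}\label{algcase}

From now until Section \ref{scalars}, $k$ is an infinite field and $K$ is a $k$-algebra.

\subsection{}
The essential step takes place in rank one.

\begin{prop}\label{rankone}
Let $t,s\in K$, and assume that $ts$ is algebraic over $k$. Then the subgroup of $\SL_2(K)$ generated by $x(kt)$ and $y(ks)$ contains $x(kt^2s)$.
\end{prop}
\begin{proof}
Choose a non-constant $f\in k[z]$ with $f(ts)=0$, and put $R=k[z]/(f)$. For a $k[z]$-algebra $S$, let $\mathcal G(S)$ be the group of quadruples $(a,b;c,d)\in S^4$ with $ad-zbc=1$, under the multiplication
$$(a,b;c,d)(a',b';c',d')=(aa'+zbc',\ ab'+bd';\ ca'+dc',\ zcb'+dd').$$
Write $X(b)=(1,b;0,1)$ and $Y(c)=(1,0;c,1)$. There is a homomorphism
$$\mathcal G(R)\to\SL_2(K),\qquad (a,b;c,d)\mapsto\begin{pmatrix}a(ts)&t\,b(ts)\\ s\,c(ts)&d(ts)\end{pmatrix}.$$
Let $\Gamma\subseteq\mathcal G(R)$ be generated by $X(k)$ and $Y(k)$. It suffices to prove that $X(kz)\subseteq\Gamma$.

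Let $\bar k$ be an algebraic closure of $k$ and put $\bar R=\bar k\otimes_kR$. Then $\mathcal G(\bar R)$ is a linear algebraic group over $\bar k$. The multiplicative group acts on it by the automorphisms
$$\tau_\nu(a,b;c,d)=(a,\nu b;\nu^{-1}c,d).$$
Let $\mathcal H$ be the subgroup generated by $X(\bar k)$ and $Y(\bar k)$. It is stable under all $\tau_\nu$. By \cite[7.5]{Hum} it is closed and connected, and $\mathcal H=(Y(\bar k)X(\bar k))^m$ for some $m$. Let $\mathcal P$ be the subgroup of $\mathcal G(\bar R)$ defined by $c=0$.

\vskip 1.5mm
\noindent
Step 1. We show that $X(z)\in\mathcal H$. Let $Z$ be the group of $\tau$-fixed points in $\mathcal H$. Let $U^\pm$ be the set of $g\in\mathcal H$ such that $\tau_{\nu^{\pm1}}(g)\to1$ as $\nu\to0$. The set $U^-ZU^+$ is open in $\mathcal H$, by \cite[Proposition 2.1.8]{CGP} applied to $\mathcal H\rtimes\mathbb G_m$. In our situation $U^+=\mathcal H\cap X(\bar R)$, $U^-=\mathcal H\cap Y(\bar R)$, and $Z$ is given by $b=c=0$.

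The element $X(1)Y(\beta)=(1+\beta z,1;\beta,1)$ lies in this open set for $\beta=0$. So it lies there for all but finitely many $\beta\in\bar k$. The first two entries of $Y(c)(a,0;0,d)X(b)$ are $a$ and $ab$. Therefore
$$X\big((1+\beta z)^{-1}\big)\in\mathcal H\qquad\text{for all but finitely many }\beta .$$
The set $W=\{b\in\bar R:X(b)\in\mathcal H\}$ is a $\bar k$-subspace, because $\mathcal H$ is $\tau$-stable. Let $\ell$ be a linear form on $\bar R$ that vanishes on $W$. Then the rational function $\beta\mapsto\ell((1+\beta z)^{-1})$ is zero. Its Taylor series at $0$ is $\sum_i(-\beta)^i\ell(z^i)$, so $\ell(z)=0$. Hence $z\in W$.

\vskip 1.5mm
\noindent
Step 2. We show that $\Gamma\cap\mathcal P$ is Zariski dense in $\mathcal H\cap\mathcal P$. Consider the morphism
$$\mu_n:(\bar k^\times)^{2n}\to\mathcal H,\qquad(\beta_1,\alpha_1,\dots,\beta_n,\alpha_n)\mapsto Y(\beta_1)X(\alpha_1)\cdots Y(\beta_n)X(\alpha_n).$$
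The image of $\mu_m$ contains a dense open subset of $\mathcal H$. The product of two dense open subsets is the whole group \cite[7.4]{Hum}, so $\mu_{2m}$ is surjective.

Now form the same product in $\mathcal G(\bar k[z])$, and let $\rho_n$ denote the pair $(c,d)$ of its last two entries. Right multiplication by $Y(\beta)X(\alpha)$ replaces $(c,d)$ with
\begin{equation}\label{euclid}
(c^*,d^*)=\big(c+\beta d,\ \ d+\alpha z(c+\beta d)\big).
\end{equation}
Starting from $(0,1)$, we see that $\rho_n=(c,d)$ satisfies $\deg c=n-1$, $\deg d=n$ and $d(0)=1$. Let $\mathcal E_n$ be the affine space of pairs with $\deg c\le n-1$, $\deg d\le n$ and $d(0)=1$.

We claim that $\rho_n$ is an isomorphism, defined over $k$, of $(\bar k^\times)^{2n}$ onto an open subset $\Omega_n$ of $\mathcal E_n$. This is clear for $n=0$. For the inductive step, write subscripts for coefficients. The map \eqref{euclid} from $\Omega_{n-1}\times(\bar k^\times)^2$ to $\mathcal E_n$ is inverted by the formulas
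$$\alpha=d^*_n/c^*_{n-1},\qquad d=d^*-\alpha zc^*,\qquad\beta=c^*_{n-1}/d_{n-1},\qquad c=c^*-\beta d,$$
which are one step of the Stieltjes continued fraction algorithm. Its image is the open set on which $c^*_{n-1}$, $d^*_n$ and $d_{n-1}$ are non-zero and $(c,d)\in\Omega_{n-1}$. This proves the claim.

Take $n=2m$. Then $\rho_n$ identifies $\mu_n^{-1}(\mathcal P)$ with the intersection of $\Omega_n$ and the affine subspace $\{f\text{ divides }c\}$, which is defined over $k$. Since $k$ is infinite, the $k$-points are dense in this intersection. They are mapped by $\mu_n$ into $\Gamma\cap\mathcal P$, while $\mu_n^{-1}(\mathcal P)$ is mapped onto $\mathcal H\cap\mathcal P$. This completes Step 2.

\vskip 1.5mm
\noindent
Step 3. The set $V=\{b\in R:X(b)\in\Gamma\}$ is a $k$-subspace, because $\Gamma$ is stable under $\tau_\nu$ for $\nu\in k^\times$. For $g=(a,b;0,d)\in\mathcal P$ put $\theta(g)=db$. Then $g=(a,0;0,d)X(\theta(g))$, and so
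$$g^{-1}\tau_\nu(g)=X\big((\nu-1)\theta(g)\big).$$
Choosing $\nu\in k\setminus\{0,1\}$ we obtain $\theta(\Gamma\cap\mathcal P)\subseteq V$. By Step 2 we get $\theta(\mathcal H\cap\mathcal P)\subseteq\bar k\otimes V$. By Step 1 the element $z=\theta(X(z))$ lies in $(\bar k\otimes V)\cap R=V$. Hence $X(kz)\subseteq\Gamma$.
\end{proof}

\subsection{}\label{familyC}
Let $A$ be a carpet of $k$-subspaces of $K$. Define
$$C_\alpha=\{t\in K:x_\alpha(kt)\subseteq E(A)\}.$$
This is a family, and Theorem \ref{main} gives $A\subseteq C\subseteq\ol A\subseteq\wh A$. So, to prove that $\ol A=\wh A$, it is enough to show that $C$ is a Jordan family.

\begin{thm}\label{algebraic}
Let $k$ be an infinite field, $K$ a commutative $k$-algebra and $A$ a carpet of $k$-subspaces of $K$. Assume that $ts$ is algebraic over $k$ for all $\alpha\in\Phi$, $t\in A_\alpha$ and $s\in A_{-\alpha}$. Then $\ol A=\wh A$. In particular, $A$ is closed if and only if $t^2s\in A_\alpha$ for all such $\alpha$, $t$ and $s$.
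\end{thm}
\begin{proof}
Let $R_\alpha=R_{-\alpha}$ be the $k$-algebra generated by the products $ts$ with $t\in A_\alpha$ and $s\in A_{-\alpha}$. It is algebraic over $k$. The $R_\alpha$-spans of the $A_\alpha$ form a Jordan family, so this family contains $\wh A$, and hence $C$. Thus $ts\in R_\alpha$ for all $t\in C_\alpha$ and $s\in C_{-\alpha}$. Proposition \ref{rankone} and the homomorphism $\varphi_\alpha$ give $t^2s\in C_\alpha$. So $C$ is a Jordan family.
\end{proof}

\section{The case of transcendence degree one}\label{curvecase}

\subsection{}\label{relative}
We recall two standard facts. Let $\Psi$ be an irreducible root system of rank at least two, $R$ a ring in which $6$ is invertible, and $I$ an ideal of $R$. In the simply connected Chevalley group $G(\Psi,R)$, let $E(\Psi,I)$ be the subgroup generated by the $x_\delta(I)$. Let $E(\Psi,R,I)$ be its normal closure in $E(\Psi,R)$, and let $G(\Psi,R,I)$ be the kernel of reduction modulo $I$. Then, by \cite{Tits,Vas},
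\begin{equation}\label{standard}
[E(\Psi,R),G(\Psi,R,I)]\subseteq E(\Psi,R,I)\qquad\text{and}\qquad E(\Psi,R,I^2)\subseteq E(\Psi,I).
\end{equation}

\subsection{}
In rank at least two, the other roots allow us to remove the algebraicity assumption in one variable.

\begin{thm}\label{curves}
Let $k$ be an infinite field of characteristic different from $2$ and $3$, and let $K$ be a field of transcendence degree at most one over $k$. Let $\Phi$ be irreducible of rank at least two, and let $A$ be a carpet of non-zero $k$-subspaces of $K$. Then $\ol A=\wh A$. In particular, $A$ is closed if and only if it is a Jordan family.
\end{thm}
\begin{proof}
Let $C$ be as in Section \ref{familyC}, and let $t\in C_\gamma$ and $s\in C_{-\gamma}$. We must prove that $t^2s\in C_\gamma$. By Proposition \ref{rankone} we may assume that $z=ts$ is transcendental over $k$.

Put $J=\wh A$. The sets $\{u: ku\subseteq J_\delta\}$ form a Jordan family containing $A$, so each $J_\delta$ is a $k$-subspace. Choose a plane through $\gamma$ whose intersection $\Psi$ with $\Phi$ is irreducible of rank two, and choose a base $\{\gamma,\gamma'\}$ of $\Psi$. Fix a non-zero $t'\in J_{\gamma'}$. Let $\chi:\bz\Psi\to K^\times$ be the homomorphism with $\chi(\gamma)=t$ and $\chi(\gamma')=t'$.

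\vskip 1.5mm
\noindent
Step 1. We find a non-zero ideal $I$ of $k[z]$ such that $\chi(\delta)I\subseteq A_\delta$ for all $\delta\in\Psi$.

Let $R_0\subseteq K$ be the $k$-algebra generated by the sets $J_\varepsilon J_{-\varepsilon}$ with $\varepsilon\in\Psi$, and let $F$ be its field of fractions. For $\delta\in\Psi$, let $M_\delta$ be the $k$-span of the sets $J_\alpha J_\beta$ with $\alpha,\beta\in\Psi$ and $\alpha+\beta=\delta$. The integers $m_1(\alpha,\beta)$ are invertible in $k$, so Proposition \ref{samederived} gives
$$M_\delta\subseteq J'_\delta=A'_\delta\subseteq A_\delta .$$
By Lemma \ref{liering}(1), the space $J_\alpha$ is stable under multiplication by $J_\varepsilon J_{-\varepsilon}$ whenever $\alpha$ and $\varepsilon$ are not orthogonal. If $\alpha+\beta=\delta$, then $\alpha$ and $\beta$ span the plane, so one of them is not orthogonal to $\varepsilon$. Therefore $M_\delta$ is an $R_0$-module.

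We claim that $\chi(\delta)$ lies in the $F$-span $FJ_\delta$ for every $\delta\in\Psi$. This is clear for a simple root $\delta$. For its negative, pick a non-zero $v\in J_{-\delta}$; then $\chi(-\delta)=v/(\chi(\delta)v)$ and $\chi(\delta)v\in R_0$. The claim follows for the other roots by induction on the absolute value of the height, since $J_\alpha J_\beta\subseteq J_{\alpha+\beta}$.

Every root of $\Psi$ is a sum of two roots of $\Psi$. So the claim implies that $\chi(\delta)\in FM_\delta$. Consequently
$$\lie a=\{r\in R_0: r\chi(\delta)\in M_\delta\ \text{for all}\ \delta\in\Psi\}$$
is a non-zero ideal of the domain $R_0$. We have $k[z]\subseteq R_0$, and $K$ is algebraic over $k(z)$. A non-zero element of $\lie a$ therefore satisfies a polynomial equation over $k[z]$ with non-zero constant term, and this constant term lies in $\lie a$. So we may take $I=\lie a\cap k[z]$.

\vskip 1.5mm
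\noindent
Step 2. Put $R=k[z]$. Compose the inclusion $G(\Psi,R)\subseteq G(\Psi,K)$ with the diagonal automorphism defined by $\chi$ and with the natural map to $G(K)$. We get a homomorphism
$$\iota:G(\Psi,R)\to G(K),\qquad \iota(x_\delta(r))=x_\delta(\chi(\delta)r).$$
Let $\Gamma_0\subseteq G(\Psi,R)$ be generated by $x_\gamma(k)$ and $x_{-\gamma}(kz)$. The homomorphism $\iota$ maps these two groups to $x_\gamma(kt)$ and $x_{-\gamma}(ks)$. Hence $\iota(\Gamma_0)\subseteq E(A)$. By Step 1 we also have $\iota(E(\Psi,I))\subseteq E(A)$.

Let $c\in k$. Apply Proposition \ref{rankone} to the algebra $R/I^2$ and the elements $1$ and $z$. It gives an element $g\in\Gamma_0$ of the form
$$g=x_\gamma(cz)\,\kappa,\qquad\kappa\in G(\Psi,R,I^2).$$
Choose $\nu\in k^\times$ with $\nu^2\ne1$, and let $\eta\in E(\Psi,R)$ be the image of $\mathrm{diag}(\nu,\nu^{-1})$ under $\varphi_\gamma$. Then $\eta$ normalizes $\Gamma_0$, so $\Gamma_0$ contains
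$$\eta g\eta^{-1}g^{-1}=x_\gamma(\nu^2cz)\,(\eta\kappa\eta^{-1}\kappa^{-1})\,x_\gamma(-cz).$$
By \eqref{standard} the middle factor lies in $E(\Psi,R,I^2)$. This group is normal in $E(\Psi,R)$ and is contained in $E(\Psi,I)$. Hence
$$x_\gamma\big((\nu^2-1)cz\big)\in\Gamma_0\cdot E(\Psi,I).$$
Applying $\iota$ we get $x_\gamma((\nu^2-1)c\,t^2s)\in E(A)$. Since $c$ was arbitrary, $t^2s\in C_\gamma$.
\end{proof}

\subsection{}
The bound on the transcendence degree cannot be raised. The next example uses reduction modulo an ideal, as do the constructions in \cite{KLN,Koi}.

\begin{example}
Let $K=k(z,w)$ and $\lie b=w\,k[z,w]$. Fix $\alpha\in\Phi$ and put
$$A_\alpha=k+\lie b,\qquad A_{-\alpha}=kz+\lie b,\qquad A_\delta=\lie b\quad(\delta\ne\pm\alpha).$$
This is a carpet of non-zero $k$-subspaces. It is not a Jordan family, since $1^2\cdot z\notin A_\alpha$. We check that it is closed.

Let $x_\delta(t)\in E(A)$. Then $t\in k[z,w]$ by \eqref{act1}. Reducing modulo $w$, we get $x_\delta(\bar t\,)=\varphi_\alpha(g)$, where $g$ lies in the subgroup of $\SL_2(k[z])$ generated by $x(k)$ and $y(kz)$. If $\delta\ne\pm\alpha$, then $\bar t=0$ by \eqref{act1}, because the image of $\varphi_\alpha$ preserves the span of $P^\vee$ and $e_{\pm\alpha}$. If $\delta=\alpha$, then $g=\pm x(\bar t\,)$. By \eqref{euclid}, a reduced word involving $y(kz)$ has a non-zero lower left entry. So $g\in x(k)$ and $\bar t\in k$. The case $\delta=-\alpha$ is symmetric.
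\end{example}

\begin{rem}
The same argument shows that the pair $(k,kz)$ is a closed carpet of type $\tt A_1$ over $k(z)$ which is not a Jordan family. So the assumption on the rank is needed in Theorem \ref{curves}, and the algebraicity assumption cannot be dropped from Theorem \ref{algebraic}.
\end{rem}

\section{Closed carpets and extension of scalars}\label{scalars}

\subsection{}
We return to an arbitrary ring $K$ and an arbitrary carpet $A$. For a ring $S$, let $A^S_\alpha$ be the $S$-span of $A_\alpha\otimes1$ in $K\otimes_\bz S$. Apply Lemma \ref{additive} to each root string, with $M_i=N_i=A^S_{\beta_i}$. Together with Lemma \ref{simple}, this shows that $A^S$ is a carpet.

\begin{thm}
For a carpet $A$ over a commutative ring $K$ the following are equivalent:
\begin{enumerate}
\item $A$ is a Jordan family;
\item $A^S$ is closed for every commutative ring $S$;
\item $A^S$ is closed for $S=\bz[\lambda,\mu]/(\mu^2)$.
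\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Then $2tt's\in A_\alpha$ for $t,t'\in A_\alpha$ and $s\in A_{-\alpha}$. Expanding squares, we see that $A^S$ is a Jordan family. So (2) follows from Lemma \ref{liering}(3). Clearly (2) implies (3).

Assume (3), and let $t\in A_\alpha$ and $s\in A_{-\alpha}$. Since $\mu^2=0$, we have in $\SL_2(K\otimes S)$
$$q(a,b):=x(a)\,y(\mu b)\,x(-a)\,y(-\mu b)=1+\mu b\begin{pmatrix}a&-a^2\\0&-a\end{pmatrix}.$$
Therefore
$$q(\lambda t,s)\,q(t,-\lambda s)=x\big(\mu(\lambda-\lambda^2)t^2s\big).$$
The image of the left side under $\varphi_\alpha$ lies in $E(A^S)$. Hence $\mu(\lambda-\lambda^2)t^2s\in A^S_\alpha$. Comparing coefficients of $\lambda\mu$ gives $t^2s\in A_\alpha$.
\end{proof}

\end{document}
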